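\documentclass[a4paper,12pt]{amsart}

\title[Elliptic units and higher Fitting ideals]
{On lower bounds for higher Fitting ideals of
Iwasawa modules over imaginary quadratic fields:
a proof with one auxiliary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cor}{Cor}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
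\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
Ohshita showed, by specialization arguments, that the ideals
$\mf{C}_i^{\mathrm{ell}}$ built from Kolyvagin derivatives of
elliptic units are lower bounds, up to ideals of height two, for
the higher Fitting ideals of the unramified Iwasawa module $X$.
We give a short proof of this theorem which treats one and two
variables, and all primes of height one, at the same time.
Using a single auxiliary prime and compactness, we show that at
each prime of height one, $\mf{C}_i^{\mathrm{ell}}$ is divisible by
the product of $\mf{C}_{i+1}^{\mathrm{ell}}$ and the $(i+1)$-st
largest elementary divisor of $X$. The same divisibility reduces
the opposite bound, for every $i$, to the case $i=0$.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

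Fix a finite abelian extension $K_0$ of an imaginary quadratic
field $K$, with Galois group $\Delta$, and a prime
$p \nmid \#\Delta \cdot \#\mca{O}_K^\times$.
Fix also a field $K_\infty \supseteq K_0$, abelian over $K$, for
which $\Gamma:=\Gal(K_\infty/K_0)$ is $\bb{Z}_p$ or $\bb{Z}_p^2$.
Thus $\Gal(K_\infty/K)=\Delta\times\Gamma$.
Write $\mca{IF}$ for the set of finite subextensions of
$K_\infty^\Delta/K$, and $X$ for the projective limit of the
$p$-parts of the class groups of the fields $K_0F$ with
$F\in\mca{IF}$. Given a character
$\psi\colon\Delta\to\overline{\bb{Q}}_p^\times$, set
\[
\mca{O}:=\bb{Z}_p[\mathrm{Im}\,\psi],\qquad
\Lambda:=\mca{O}[[\Gamma]],\qquad
X_\psi:=X\otimes_{\bb{Z}_p[\Delta],\psi}\mca{O}.
\]
The $\Lambda$-module $X_\psi$ is finitely generated and torsion.
For ideals $I,J$ of $\Lambda$, the notation $I\prec J$ means that
$\mca{A}I\subseteq J$ for some ideal $\mca{A}$ of height at least
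two, and $I\sim J$ means that $I\prec J\prec I$.

Following ideas of Kurihara \cite{Ku}, Ohshita \cite{Oh1} used
Kolyvagin derivatives of elliptic units to define ideals
$\mf{C}^{\mathrm{ell}}_{i,\psi}$ of $\Lambda$ (see Definition
\ref{defCi}), and he proved under suitable hypotheses that
$\Fitt_{\Lambda,i}(X_\psi)\prec\mf{C}^{\mathrm{ell}}_{i,\psi}$.
The opposite bound is the main theorem of \cite{Oh2}.
The purpose of this article is to give a simpler proof of it.
Let $\omega$ be the Teichm\"uller character of $G_K$.

\begin{thm}\label{thmmain}
Assume the following.
\begin{itemize}
\item[(H1)] The character $\psi$ is non-trivial on the
decomposition group of every prime of $K$ above $p$.
\item[(H2)] As characters of $G_K$, we have $\psi\ne\omega$ and
$\psi^2\ne\omega$.
\end{itemize}
Then
$\mf{C}^{\mathrm{ell}}_{i,\psi}\prec\Fitt_{\Lambda,i}(X_\psi)$
for every $i\ge0$.
\end{thm}

This contains \cite{Oh2} Theorem 1.1. Indeed, (H1) is assumed
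there, and (H2) is automatic unless $\mu_p\subseteq K_0$, in which
case it follows from the additional assumptions of loc.\ cit.

We deduce Theorem \ref{thmmain} from a comparison of two
consecutive ideals. Let $\mf{P}$ be a height one prime of
$\Lambda$, with valuation $\ord_{\mf{P}}$, and write
\begin{equation}\label{eqelem}
(X_\psi)_{\mf{P}}\simeq
\bigoplus_{j\ge1}\Lambda_{\mf{P}}/\mf{P}^{e_j}\Lambda_{\mf{P}},
\qquad e_1\ge e_2\ge\cdots,
\end{equation}
with $e_j=0$ for large $j$. Put
$\beta_i:=\ord_{\mf{P}}(\mf{C}^{\mathrm{ell}}_{i,\psi})
\in\bb{Z}_{\ge0}\cup\{\infty\}$.

\begin{thm}\label{thmstep}
Under {\rm (H1)} and {\rm (H2)}, we have
$\beta_i\ge\beta_{i+1}+e_{i+1}$ for every $\mf{P}$ and every
$i\ge0$.
\end{thm}

Adding these inequalities from $i$ onwards gives Theorem
\ref{thmmain}. Adding them from $0$ to $i-1$ gives the following.

\begin{cor}\label{corpi}
Assume {\rm (H1)}, {\rm (H2)} and
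$\Fitt_{\Lambda,0}(X_\psi)\prec\mf{C}^{\mathrm{ell}}_{0,\psi}$.
Then
$\Fitt_{\Lambda,i}(X_\psi)\sim\mf{C}^{\mathrm{ell}}_{i,\psi}$
for every $i\ge0$.
\end{cor}

So the determination of the pseudo-isomorphism class of $X_\psi$
in \cite{Oh2} Corollary 1.2 needs only the case $i=0$ of
\cite{Oh1}.

The proof of Theorem \ref{thmstep} has three steps.
\begin{enumerate}[(I)]
\item We represent each Kolyvagin derivative by a cocycle whose
values generate the ideal attached to it. On a finite layer, a
derivative with at most $i+1$ primes then becomes a cohomology
class \emph{with coefficients in the ideal $\mf{C}_{i+1}$ itself}.
\item We add one prime to a derivative with at most $i$ primes,
and apply the reciprocity law with these coefficients. This shows
that the values of the original derivative, ``divided by
$\mf{C}_{i+1}$'', annihilate a quotient of $X_\psi$ by $i$
elements. A tensor product takes the place of the division.
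\item By compactness this statement passes to $\Lambda$, where we
can localize at $\mf{P}$ and really divide.
\end{enumerate}
The outside inputs are class field theory, the Chebotarev density
theorem, and the two standard local properties of Kolyvagin
derivatives (Proposition \ref{propRubin}), from which the proof in
\cite{Oh2} also starts. From \cite{Oh1} and \cite{Oh2} we take
only definitions.

Let us compare this with earlier work. Step (II) is a form of the
annihilation argument of Thaine \cite{Th} and Kolyvagin \cite{Ko}.
Over a discrete valuation ring, the principle that elementary
divisors appear as differences of consecutive divisibility indices
is due to Kolyvagin; see \cite{Ru1} \S4 and \cite{MR} \S5.2.
The proof in \cite{Oh2} first treats that case, for general
characters, by choosing a chain of auxiliary primes inductively.
It then passes to one variable by the asymptotic method of
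\cite{MR} \S5.3, and to two variables by a further specialization
and the bound of \cite{Oh1}. Specialization is also the method of
\cite{Oh3}. We need no chain of primes, no twists, no control
theorem and no specialization. Moreover, the one variable step
(\cite{Oh2} Theorem 6.1) is stated for vanishing $\mu$-invariant,
whereas here $\mf{P}=p\Lambda$ is treated like any other prime.

Another route goes through the theory of Stark and Kolyvagin
systems over Gorenstein rings, due to Burns, Sakamoto and Sano
(\cite{BS}, \cite{Sa}, \cite{BSS}). Using exterior biduals, they
prove that the modules of such systems are isomorphic and free of
rank one. Under their hypotheses this gives inclusions in higher
Fitting ideals with no error of height two, a refinement which our
argument does not give. Recently Angurel \cite{An}, building on
\cite{Sw} and \cite{LZ}, has developed that theory directly over a
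one variable Iwasawa algebra by means of ultraproducts. The idea
of passing to the limit before using the structure of
$\Lambda$-modules is present in his work, and step (III) can be
seen as an elementary substitute for the ultraproduct. We use
neither Stark systems nor core vertices, and no Selmer group or
Poitou--Tate sequence appears.

In \S\ref{seccocycle} we describe $X_\psi$ by a cocycle.
In \S\ref{secES} we recall the ideals
$\mf{C}^{\mathrm{ell}}_{i,\psi}$ and carry out step (I).
Steps (II) and (III) occupy \S\ref{secfinite} and \S\ref{secpf}.

\subsection*{Notation}

We assume (H1) and (H2) from now on. Note that $p$ is odd.
For each prime $v$ of $K$ we fix a decomposition group
$G_v\subseteq G_K$, with inertia group $I_v$, and an arithmetic
Frobenius element $\Fr_v\in G_v$. The ray class field of $K$
modulo $\mf{n}$ is $K(\mf{n})$. The closed commutator subgroup of
a profinite group $G$ is $G'$. All cocycles are continuous.

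A \emph{layer} is a pair $\nu=(F,N)\in\mca{IF}\times\bb{Z}_{>0}$.
Layers are ordered componentwise. We put
$R_\nu:=(\mca{O}/p^N\mca{O})[\Gal(F/K)]$, so that
$\Lambda=\varprojlim_\nu R_\nu$. If $M$ is a $\Lambda$-module and
$\eta$ is a $\Lambda^\times$-valued character of a group, then
$M(\eta)$ is $M$ with the group acting through $\eta$.

Define $\Psi\colon G_K\to\Lambda^\times$ by
$\Psi(g):=\psi(g)\bar g$, where $\bar g$ is the image of $g$ in
$\Gamma$, and put $\rho:=\cyc\Psi^{-1}$, where $\cyc$ is the
cyclotomic character. Modulo the maximal ideal $\mf{m}$ of
$\Lambda$ we have $\Psi\equiv\psi$ and
$\rho\equiv\omega\psi^{-1}$. Since $\psi$ and $\omega$ have order
prime to $p$, the hypotheses imply that
\begin{equation}\label{eqdistinct}
\text{the characters $1$, $\Psi$, $\rho$ are pairwise distinct
modulo $\mf{m}$.}
\end{equation}

\section{Cocycles and the Iwasawa module}\label{seccocycle}

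We begin with a familiar normalization of cocycles, and then apply
it to the Artin map.

\begin{lem}\label{lemnormal}
Let $G$ be a profinite group, $\eta\colon G\to\Lambda^\times$ a
continuous character, and $M$ a finite $\Lambda$-module. Suppose
that $\tau\in G$ satisfies $\eta(\tau)-1\in\Lambda^\times$.
\begin{enumerate}[{\rm (i)}]
\item The restriction to $G'$ of a cocycle
$z\colon G\to M(\eta)$ is a homomorphism which depends only on the
class of $z$, and $z(hgh^{-1})=\eta(h)z(g)$ for $g\in G'$ and
$h\in G$.
\item Each class in $H^1(G,M(\eta))$ contains exactly one cocycle
$z$ with $z(\tau)=0$. For this cocycle, $z(G)$ and $z(G')$
generate the same $\Lambda$-submodule of $M$.
\item A cocycle which vanishes on $G'$ is a coboundary.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from the cocycle relation, since $\eta$ is
trivial on $G'$. The coboundary of $m\in M$ takes the value
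$(\eta(\tau)-1)m$ at $\tau$, which gives the first part of (ii).
If $z(\tau)=0$, then for every $g\in G$ we have
\[
z(\tau g\tau^{-1}g^{-1})=z(\tau g)-z(g\tau)=(\eta(\tau)-1)z(g).
\]
This gives the second part of (ii), and (iii) follows from (i)
and (ii).
\end{proof}

\begin{lem}\label{lemu}
Let $\nu$ be a layer, and put $Y:=X_\psi\otimes_\Lambda R_\nu$.
There is a cocycle $u\colon G_K\to Y(\Psi)$ with the following
properties, where $v$ denotes any prime of $K$.
\begin{enumerate}[{\rm (i)}]
\item The set $u(G_K')$ generates the $\Lambda$-module $Y$.
\item If $\psi|_{G_v}\ne1$, then $u|_{G_v}$ is a coboundary.
\item If $\psi|_{G_v}=1$, then $v\nmid p$ and $u(I_v)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Class field theory identifies $X$ with the Galois group of the
maximal unramified abelian pro-$p$ extension of $K_\infty$. So we
have a $G_K$-equivariant surjection $G_{K_\infty}\to Y(\Psi)$
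which kills every $I_v\cap G_{K_\infty}$. Since
$Y(\Psi)^\Delta=0$ and $p\nmid\#\Delta$, the group
$H^2(\Delta\times\Gamma,Y(\Psi))$ vanishes. By
inflation--restriction, the surjection extends to a cocycle $u$ on
$G_K$. Coboundaries vanish on $G_{K_\infty}$, so by
(\ref{eqdistinct}) we may normalize $u$ as in Lemma
\ref{lemnormal} (ii). This gives (i).

The groups $G_v/I_v$ and $\Gal(K_\infty/K)$ are abelian, so
$G_v'\subseteq I_v\cap G_{K_\infty}$. Hence (ii) follows from
Lemma \ref{lemnormal} (iii) for $G_v$. If $\psi|_{G_v}=1$, then
$v\nmid p$ by (H1), so $I_v$ has trivial image in $\Gamma$. Thus
$u|_{I_v}$ is a homomorphism to a $p$-group which factors through
a subgroup of $\Delta$, and it is zero.
\end{proof}

\section{Euler systems and the ideals $\mf{C}_i(Z)$}\label{secES}

In \S\ref{ssdef} we recall the definitions of \cite{Oh2} \S3 and
\S4.1. In \S\ref{sscoc} we rewrite them in terms of cocycles.

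\subsection{Kolyvagin derivatives}\label{ssdef}

Put $T:=\mca{O}(\cyc\psi^{-1})$. Let $\Sigma$ consist of the
primes of $K$ which divide $p$ or ramify in $K_0$, and let
$\widetilde K$ be the $\bb{Z}_p^2$-extension of $K$. Write
$K\ang{1}$ and $K\ang{\mf{l}}$ for the maximal $p$-extensions of
$K$ in $K(1)$ and $K(\mf{l})$. For a finite subextension $F$ of
$\widetilde K/K$ and a square-free ideal $\mf{n}$, let
$F\ang{\mf{n}}$ be the compositum of $F$, $K\ang{1}$ and the
fields $K\ang{\mf{l}}$ for the primes $\mf{l}\mid\mf{n}$.

An \emph{Euler system} $\bc$ consists of a non-zero ideal
$\mf{a}$ of $\mca{O}_K$ and of classes
$c_F(\mf{n})\in H^1(F\ang{\mf{n}},T)$, for $F$ as above and
square-free $\mf{n}$ prime to $\mf{a}$ and $\Sigma$, such that
\begin{align*}
\Cor_{F'\ang{\mf{n}}/F\ang{\mf{n}}}c_{F'}(\mf{n})
&=c_F(\mf{n}),\\
\Cor_{F\ang{\mf{nl}}/F\ang{\mf{n}}}c_F(\mf{nl})
&=(1-\psi(\Fr_{\mf{l}})^{-1}\Fr_{\mf{l}}^{-1})\,c_F(\mf{n})
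\end{align*}
for $F'\supseteq F$ and primes $\mf{l}$. This is the notion of
\cite{Ru2} \S2.1 for the tower $\widetilde K/K$, in which no prime
splits completely.

The set $Z^{\mathrm{ell}}_\psi$ of \cite{Oh2} \S3.3 consists of
such systems, indexed by suitable pairs of ideals
$(\mf{a},\mf{g})$. There $c_F(\mf{n})$ is the $\psi$-part of the
Kummer class of the norm of the elliptic unit
${}_{\mf{a}}z_{p\mf{gnh}}\in K(p\mf{gnh})^\times$ to
$K_0F\ang{\mf{n}}\cap K(p\mf{gnh})$, where $\mf{h}$ is the
conductor of $F$. This formula and the distribution relations
(\cite{dS} II.2.5) apply to all $F\subseteq\widetilde K$, and not
only to $F\in\mca{IF}$. We use no other property of elliptic
units, so we let $Z$ be any set of Euler systems.

Let $\nu=(F,N)$ be a layer. Let $\mca{P}_\nu$ be the set of primes
$\mf{l}\notin\Sigma$ which split completely in
$F\ang{1}(\mu_{p^N})$ and satisfy $\psi(\Fr_{\mf{l}})=1$. For such
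a prime, $\cyc$, $\Psi$ and $\rho$ are trivial as characters
$G_{\mf{l}}\to R_\nu^\times$. The group
$H_{\mf{l}}:=\Gal(K\ang{\mf{l}}/K\ang{1})$ is a cyclic quotient of
$I_{\mf{l}}$. Its order is the $p$-part of $N(\mf{l})-1$, because
$p\nmid\#\mca{O}_K^\times$. As in \cite{Ru2} \S4.4, fix
$\sigma_{\mf{l}}\in I_{\mf{l}}$ mapping to a generator of
$H_{\mf{l}}$, and put
\[
D_{\mf{n}}:=\prod_{\mf{l}\mid\mf{n}}\
\sum_{j=1}^{\#H_{\mf{l}}-1}j\sigma_{\mf{l}}^j
\ \in\ \bb{Z}\Big[\prod_{\mf{l}\mid\mf{n}}H_{\mf{l}}\Big]
=\bb{Z}[\Gal(F\ang{\mf{n}}/F\ang{1})].
\]

For an Euler system $\bc$, let $\mca{N}_\nu(\bc)$ be the set of
products $\mf{n}=\mf{l}_1\cdots\mf{l}_r$ ($r\ge0$) of distinct
primes of $\mca{P}_\nu$ not dividing $\mf{a}$ which are
\emph{well-ordered}, meaning that each $\mf{l}_j$ splits
completely in $K(\mf{l}_1\cdots\mf{l}_{j-1})$. Put
$\epsilon(\mf{n}):=r$. For $\mf{n}\in\mca{N}_\nu(\bc)$, the
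\emph{Kolyvagin derivative}
\[
\kappa_\nu(\mf{n};\bc)\in H^1(F,T/p^NT)
\]
is the class whose restriction to $F\ang{\mf{n}}$ is
$\widetilde{\mathrm{N}}_FD_{\mf{n}}c_F(\mf{n})\bmod p^N$, where
$\widetilde{\mathrm{N}}_F$ is any lift of the norm element of
$\Gal(F\ang{1}/F)$. It exists and is unique, because
$D_{\mf{n}}c_F(\mf{n})\bmod p^N$ is fixed by
$\Gal(F\ang{\mf{n}}/F\ang{1})$ (\cite{Ru2} Lemma 4.4.2), and
because $\psi\ne\omega$ forces $T/p^NT$ to have no invariants over
any abelian $p$-extension of $K$.

\begin{prop}[\cite{Ru2} Theorems 4.5.1 and 4.5.4]\label{propRubin}
Let $\mf{n}\in\mca{N}_\nu(\bc)$.
\begin{enumerate}[{\rm (i)}]
\item The class $\kappa_\nu(\mf{n};\bc)$ is unramified at each
prime $w\nmid p\mf{n}$ of $F$ at which $T$ is unramified.
\item Let $\mf{q}$ be a prime with $\mf{nq}\in\mca{N}_\nu(\bc)$.
Regard the restrictions of the derivatives to
$G_{\mf{q}}\subseteq G_F$ as homomorphisms to $T/p^NT$. Then, with
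a sign independent of $\bc$, we have
\[
\kappa_\nu(\mf{nq};\bc)(\sigma_{\mf{q}})
=\pm\,\kappa_\nu(\mf{n};\bc)(\Fr_{\mf{q}}).
\]
\end{enumerate}
\end{prop}

\begin{dfn}\label{defCi}
For $\mf{n}\in\mca{N}_\nu(\bc)$, put
\[
\mf{C}_\nu(\mf{n};\bc):=
\{f(\kappa_\nu(\mf{n};\bc))\mid
f\in\Hom_{R_\nu}(H^1(F,T/p^NT),R_\nu)\}.
\]
Let $\mf{C}_{i,\nu}\subseteq R_\nu$ be the sum of these ideals
over all $\bc\in Z$ and all $\mf{n}\in\mca{N}_\nu(\bc)$ with
$\epsilon(\mf{n})\le i$. The ideals $\mf{C}_{i,\nu}$ form a
projective system in $\nu$, by Lemma \ref{lemz} (i) and (iv)
below. Put
\[
\mf{C}_i=\mf{C}_i(Z):=\varprojlim_\nu\mf{C}_{i,\nu}
\subseteq\Lambda,
\qquad
\mf{C}^{\mathrm{ell}}_{i,\psi}:=\mf{C}_i(Z^{\mathrm{ell}}_\psi).
\]
\end{dfn}

\subsection{Kolyvagin derivatives as cocycles}\label{sscoc}

Shapiro's lemma gives an $R_\nu$-linear isomorphism
$H^1(K,R_\nu(\rho))\simeq H^1(F,T/p^NT)$. Explicitly, if a cocycle
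$z=\sum_{\gamma\in\Gal(F/K)}z_\gamma\cdot\gamma$ corresponds to
$\kappa$, then $z_\gamma|_{G_F}$ represents $\gamma^{-1}\kappa$.
By (\ref{eqdistinct}) we can fix $\tau\in G_K$ with
$\rho(\tau)-1\in\Lambda^\times$. Let
\[
z_{\mf{n}}=z_\nu(\mf{n};\bc)\colon G_K\longrightarrow R_\nu(\rho)
\]
be the cocycle which corresponds to $\kappa_\nu(\mf{n};\bc)$ and
vanishes at $\tau$.

\begin{lem}\label{lemz}
Let $\mf{n}\in\mca{N}_\nu(\bc)$.
\begin{enumerate}[{\rm (i)}]
\item The ideal $\mf{C}_\nu(\mf{n};\bc)$ is generated by
$z_{\mf{n}}(G_K)$, and also by $z_{\mf{n}}(G_K')$.
\item If $v\nmid p\mf{n}$ and $\psi|_{G_v}=1$, then
$z_{\mf{n}}(I_v)=0$.
\item If $\mf{q}$ is a prime with $\mf{nq}\in\mca{N}_\nu(\bc)$,
then $z_{\mf{nq}}(\sigma_{\mf{q}})=\pm z_{\mf{n}}(\Fr_{\mf{q}})$.
\item If $\nu'\ge\nu$ and
$\mf{n}\in\mca{N}_{\nu'}(\bc)\subseteq\mca{N}_\nu(\bc)$, then
$z_{\nu'}(\mf{n};\bc)$ reduces to $z_\nu(\mf{n};\bc)$.
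\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lemnormal} (ii), the two sets generate the same
ideal $J$. Evaluating normalized cocycles at a fixed $g\in G_K$ is
an $R_\nu$-linear form on cohomology, so
$J\subseteq\mf{C}_\nu(\mf{n};\bc)$. Conversely, $\ann(J)$ kills
$z_{\mf{n}}$, and hence it kills $\mf{C}_\nu(\mf{n};\bc)$. The
finite group ring $R_\nu$ is self-injective, so
$\ann(\ann(J))=J$.

(ii), (iii) For $g\in G_K$, the conjugate $g\bc$ is an Euler
system, and $\kappa_\nu(\mf{n};g\bc)=g\kappa_\nu(\mf{n};\bc)$.
Proposition \ref{propRubin} for the systems $g\bc$ gives both
assertions, one coefficient $z_\gamma$ at a time.

(iv) Write $\nu'=(F',N')$. The projection $R_{\nu'}\to R_\nu$
preserves the normalization, and on cohomology it corresponds to
$\Cor_{F'/F}$ followed by reduction modulo $p^N$. By the first
Euler system relation, both
$\Cor_{F'/F}\kappa_{\nu'}(\mf{n};\bc)\bmod p^N$ and
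$\kappa_\nu(\mf{n};\bc)$ restrict over $F'\ang{\mf{n}}$ to the
norm from $F'\ang{1}$ to $F$ of
$D_{\mf{n}}c_{F'}(\mf{n})\bmod p^N$. This restriction is
injective.
\end{proof}

\section{The result on finite layers}\label{secfinite}

This section contains the arithmetic part of the proof. For
$\bx=(x_1,\dots,x_i)\in X_\psi^i$, put
$X_{\bx}:=X_\psi/(\Lambda x_1+\dots+\Lambda x_i)$.

\begin{prop}\label{propkey}
Let $\nu=(F,N)$ be a layer, let $\bc\in Z$, and let
$\mf{n}\in\mca{N}_\nu(\bc)$ satisfy $\epsilon(\mf{n})\le i$.
Then there exists $\bx\in X_\psi^i$ such that
\[
a\otimes y=0\quad\text{in }\
\mf{C}_{i+1,\nu}\otimes_\Lambda X_{\bx}
\]
for all $a\in\mf{C}_\nu(\mf{n};\bc)$ and all $y\in X_{\bx}$.
\end{prop}

\begin{proof}
Let $u$ be the cocycle of Lemma \ref{lemu}. Take for $\bx$ lifts
of the elements $u(\Fr_{\mf{l}})$ with $\mf{l}\mid\mf{n}$,
completed by zeros. Put
\[
C:=\mf{C}_{i+1,\nu},\qquad
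\overline Y:=X_{\bx}\otimes_\Lambda R_\nu,\qquad
B:=C\otimes_\Lambda X_{\bx}=C\otimes_{R_\nu}\overline Y,
\]
and let $\bar u\colon G_K\to\overline Y(\Psi)$ be the image of
$u$. We claim that
\begin{equation}\label{eqquad}
z_{\mf{n}}(g)\otimes\bar u(g)=0\quad\text{in $B$,
for every $g\in G_K'$.}
\end{equation}

Fix $g\in G_K'$. Choose a finite Galois extension $L/K$ which
contains the abelian extension $E:=K_0FK(\mf{n})(\mu_{p^N})$ and
such that $z_{\mf{n}}$ and $u$ vanish on $G_L$. By the Chebotarev
density theorem, there is a prime $\mf{q}\nmid p\mf{an}$,
unramified in $L$, for which $\Fr_{\mf{q}}$ and $g$ are conjugate
in $\Gal(L/K)$. It splits completely in $E$, so
$\mf{nq}\in\mca{N}_\nu(\bc)$. By Lemma \ref{lemz} (i), the cocycle
$z_{\mf{nq}}$ takes its values in $C(\rho)$. Since
$\rho\Psi=\cyc$, we can form the cup product
\[
z_{\mf{nq}}\cup\bar u\in H^2(K,B(\cyc))
\simeq H^2(K,B\otimes_{\bb{Z}}\mu_{p^N}).
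\]
Its local invariants are elements of $B$, and their sum is zero.
This is the reciprocity law for the Brauer group (\cite{NSW}
(8.1.17)), applied to each cyclic factor of the finite abelian
group $B$.

The complex place contributes nothing, and neither does any prime
$v\ne\mf{q}$:
\begin{itemize}
\item If $\psi|_{G_v}\ne1$, then $\bar u|_{G_v}$ is a coboundary.
\item If $v\mid\mf{n}$, then $\bar u$ vanishes on $I_v$, and also
on $\Fr_v$ by the choice of $\bx$. So $\bar u|_{G_v}=0$.
\item Otherwise $v\nmid p\mf{nq}$ and $\psi|_{G_v}=1$. By Lemma
\ref{lemu} (iii) and Lemma \ref{lemz} (ii), both cocycles come
from $G_v/I_v\simeq\widehat{\bb{Z}}$, which has cohomological
dimension one.
\end{itemize}
Hence the invariant at $\mf{q}$ is zero as well. The group
$G_{\mf{q}}$ acts trivially on all our coefficients, and its
maximal abelian quotient of exponent $p^N$ is free over
$\bb{Z}/p^N\bb{Z}$ with basis $\sigma_{\mf{q}},\Fr_{\mf{q}}$. Let
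$s,t\in H^1(G_{\mf{q}},\bb{Z}/p^N\bb{Z})$ be the dual basis. On
$G_{\mf{q}}$ we have
\[
z_{\mf{nq}}=z_{\mf{nq}}(\sigma_{\mf{q}})\,s
+z_{\mf{nq}}(\Fr_{\mf{q}})\,t,
\qquad
\bar u=\bar u(\Fr_{\mf{q}})\,t.
\]
Here $t\cup t=0$ because $p$ is odd, so the invariant of
$s\cup t$ is a unit by local duality (\cite{NSW} (7.2.6)).
Therefore
$z_{\mf{nq}}(\sigma_{\mf{q}})\otimes\bar u(\Fr_{\mf{q}})=0$, and
Lemma \ref{lemz} (iii) gives
$z_{\mf{n}}(\Fr_{\mf{q}})\otimes\bar u(\Fr_{\mf{q}})=0$. By Lemma
\ref{lemnormal} (i), the last tensor is a unit multiple of
$z_{\mf{n}}(g)\otimes\bar u(g)$. This proves (\ref{eqquad}).

We now polarize. Both $z_{\mf{n}}$ and $\bar u$ are homomorphisms
on $G_K'$. So for $g,h\in G_K'$, the identity (\ref{eqquad}) for
$g$, $h$ and $gh$ gives
\[
z_{\mf{n}}(g)\otimes\bar u(h)+z_{\mf{n}}(h)\otimes\bar u(g)=0.
\]
By (\ref{eqdistinct}) there is $\delta\in G_K$ with
$\rho(\delta)-\Psi(\delta)\in\Lambda^\times$. Replacing $g$ by
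$\delta g\delta^{-1}$, we obtain
\[
\rho(\delta)\,z_{\mf{n}}(g)\otimes\bar u(h)
+\Psi(\delta)\,z_{\mf{n}}(h)\otimes\bar u(g)=0.
\]
The two equations force $z_{\mf{n}}(g)\otimes\bar u(h)=0$. The
elements $z_{\mf{n}}(g)$ generate $\mf{C}_\nu(\mf{n};\bc)$ by
Lemma \ref{lemz} (i), and the elements $\bar u(h)$ generate
$\overline Y$ by Lemma \ref{lemu} (i). The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secpf}

Only commutative algebra remains. Take $Z=Z^{\mathrm{ell}}_\psi$.

\begin{proof}[Proof of Theorem \ref{thmstep}]
We have to show that $\mf{C}_i$ is contained in the ideal
\[
J:=\{a\in\Lambda\mid\ord_{\mf{P}}(a)\ge\beta_{i+1}+e_{i+1}\}.
\]
For each layer $\nu$, let $S_\nu$ be the set of pairs
$(a,\bx)\in\Lambda\times X_\psi^i$ such that the image $a_\nu$ of
$a$ in $R_\nu$ lies in $\mf{C}_{i+1,\nu}$, and
$a_\nu\otimes y=0$ in $\mf{C}_{i+1,\nu}\otimes_\Lambda X_{\bx}$
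for all $y\in X_{\bx}$. This condition depends only on the image
of $(a,\bx)$ in the finite set
$R_\nu\times(X_\psi\otimes_\Lambda R_\nu)^i$. So the $S_\nu$ are
closed subsets of the compact space $\Lambda\times X_\psi^i$, and
they decrease as $\nu$ grows.

Suppose that $(a,\bx)$ lies in every $S_\nu$. We show that
$a\in J$, and we may assume $a\ne0$. We have $a\in\mf{C}_{i+1}$.
Since $X_{\bx}$ is finitely presented and projective limits of
finite modules are exact, we have
\[
\mf{C}_{i+1}\otimes_\Lambda X_{\bx}
=\varprojlim_\nu\,(\mf{C}_{i+1,\nu}\otimes_\Lambda X_{\bx}).
\]
So $a\otimes y$ vanishes in this module for every $y$. Now
localize at $\mf{P}$. The ideal $\mf{C}_{i+1}$ becomes free of
rank one, so $(X_{\bx})_{\mf{P}}$ is killed by $\mf{P}^k$, where
$k:=\ord_{\mf{P}}(a)-\beta_{i+1}$. Thus
$\mf{P}^k(X_\psi)_{\mf{P}}$ is contained in the submodule
generated by $x_1,\dots,x_i$. As $\Lambda_{\mf{P}}$ is a discrete
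valuation ring, it is itself generated by $i$ elements. By
(\ref{eqelem}), at most $i$ of the $e_j$ then exceed $k$. Hence
$k\ge e_{i+1}$, that is, $a\in J$.

Let $m\ge1$. We have shown that the open set
$(J+\mf{m}^m)\times X_\psi^i$ contains $\bigcap_\nu S_\nu$. By
compactness it contains $S_\nu$ for some $\nu$. An element
$a\in\Lambda$ is the first coordinate of a point of $S_\nu$ if
$a_\nu=0$, and also, by Proposition \ref{propkey}, if $a_\nu$ lies
in one of the ideals $\mf{C}_\nu(\mf{n};\bc)$ whose sum is
$\mf{C}_{i,\nu}$. These elements generate the inverse image of
$\mf{C}_{i,\nu}$ in $\Lambda$, which contains $\mf{C}_i$. So
$\mf{C}_i\subseteq J+\mf{m}^m$ for every $m$, and Krull's
intersection theorem gives $\mf{C}_i\subseteq J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain} and Corollary \ref{corpi}]
If two ideals satisfy $\ord_{\mf{P}}(I)\ge\ord_{\mf{P}}(J)$ for
every height one prime $\mf{P}$, then $I\prec J$, because the
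ideal $\mca{A}:=\{a\in\mf{m}\mid aI\subseteq J\}$ is contained in
no such prime. By (\ref{eqelem}), we have
\[
\alpha_i:=\ord_{\mf{P}}(\Fitt_{\Lambda,i}(X_\psi))
=\sum_{j>i}e_j.
\]
For large $r$, Theorem \ref{thmstep} gives
$\beta_i\ge\beta_r+e_{i+1}+\dots+e_r\ge\alpha_i$.
This proves Theorem \ref{thmmain}. Theorem \ref{thmstep} also
gives
\[
\beta_0\ge\beta_i+e_1+\dots+e_i=\beta_i+\alpha_0-\alpha_i.
\]
Under the hypothesis of Corollary \ref{corpi} we have
$\alpha_0\ge\beta_0$, and hence $\alpha_i\ge\beta_i$.
\end{proof}

\end{document}
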